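\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{Pr}}

\begin{document}

\title{The Faudree--Lehel bound holds asymptotically for arbitrary lists of weights and all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list irregularity strength $s_\ell(G)$ of a graph $G$ is the least $k$ such that, whenever every edge is given a list of $k$ real numbers, weights can be chosen from the lists so that all weighted degrees are distinct. Restricting to the lists $\{1,\ldots,k\}$ gives the irregularity strength, for which the Faudree--Lehel Conjecture was recently proved by Deng. We show that, asymptotically, consecutive integers are the worst possible lists for a given order and minimum degree: every graph with $n$ vertices, minimum degree $\delta\geq 1$ and no isolated edge satisfies $s_\ell(G)\leq\lceil(1+o(1))\frac{n}{\delta}\rceil+1$ as $n\to\infty$, uniformly in $\delta$. For large $n$ and $\delta\geq n^{0.98}$ we obtain $s_\ell(G)<\frac n\delta+3$.

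We moreover prove that if $\delta/\ln^3n\to\infty$, then lists of size $\lceil(1+o(1))\frac{D}{\delta}\rceil+1$ suffice for the weighted degrees of $G$ to colour properly any prescribed graph of maximum degree $D$ on the same vertex set.
\end{abstract}

\maketitle

\section{Introduction}

Every simple graph with at least two vertices repeats a degree, but such repetitions can usually be removed by weighting the edges. For a graph $G=(V,E)$ and $\omega:E\to\R$, the \emph{weighted degree}, or \emph{sum}, of a vertex $v$ is
$$\sigma(v):=\sum_{e\ni v}\omega(e),$$
and $\omega$ is \emph{irregular} if all sums are distinct. Chartrand et al.~\cite{Chartrand} defined the \emph{irregularity strength} $s(G)$ as the least $k$ for which $G$ has an irregular weighting with values in $\{1,\ldots,k\}$. We consider it for \emph{nice} graphs, that is, graphs in which every component has at least three vertices.

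A nice graph $G\neq K_3$ of order $n$ satisfies $s(G)\leq n-1$, see~\cite{Aigner,Nierhoff}. If $G$ is $d$-regular, then counting the available sums gives
\begin{equation}\label{Lower}
s(G)\geq\left\lceil\frac{n-1}{d}\right\rceil+1,
\end{equation}
and research on $s(G)$ has long been driven by the question of how accurate this is.

\begin{conjecture}[Faudree and Lehel~\cite{Faudree}]\label{FL}
For some absolute constant $C$, all $d$-regular graphs $G$ of order $n$ with $d\geq2$ satisfy $s(G)\leq\frac nd+C$.
\end{conjecture}

Bounds of order $n/\delta$, where $\delta$ is the minimum degree, were obtained for restricted ranges of degrees in~\cite{Frieze,Lazebnik} and in general in~\cite{PrzLinear}. Kalkowski, Karo\'nski and Pfender~\cite{KKP} improved them to $6\lceil n/\delta\rceil$. The correct leading constant was first reached by Przyby{\l}o~\cite{PrzAsym}, for regular graphs with $\ln^{1+\varepsilon}n\leq d\leq n/\ln^\varepsilon n$. Przyby{\l}o and Wei~\cite{PW} then proved $s(G)\leq n/\delta+O(1+n/\delta^{1+\varepsilon})$ for each fixed $\varepsilon<1/4$, and Przyby{\l}o~\cite{PrzDense} showed that $\delta\geq(\frac{1}{K-1}+o(1))n$ implies $s(G)\leq K$ for each fixed $K\geq3$. Very recently Deng~\cite{Deng} proved Conjecture~\ref{FL}, and indeed that $s(G)\leq n/\delta+C$ for all nice graphs.

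These results leave open whether $n/\delta$ weights suffice because of their number or because of their arithmetic. Suppose each edge $e$ has a finite list $L_e\subset\R$, and call $\omega$ an \emph{$L$-weighting} if $\omega(e)\in L_e$ for all $e$. Define the \emph{list irregularity strength} $s_\ell(G)$ as the least $k$ such that an irregular $L$-weighting exists whenever all lists have size $k$. Clearly $s_\ell(G)\geq s(G)$. The known ways of bounding $s(G)$ move a sum to a prescribed integer, reserve residue classes, or cancel a change on one edge by a change on another. None of this is possible with arbitrary lists.

If only adjacent vertices are to be distinguished, then the weights $1,2,3$ suffice by Keusch's theorem~\cite{Keusch}. The list version of that statement, conjectured by Bartnicki, Grytczuk and Niwczyk~\cite{BGN}, has just been proved by algebraic methods~\cite{Perm1,Perm2}. There, each edge brings one pair to be distinguished and two spare list elements. By contrast, lists of size about $n/d+1$ in a $d$-regular graph provide only about one spare element for each of the $\binom n2$ pairs. Distinguishing all sums from lists has been studied with the additional requirement that the weights be distinct, in which case lists of size $|E|+\lfloor4n/3\rfloor$ suffice~\cite{Berikkyzy}.

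We prove that the Faudree--Lehel bound holds asymptotically for arbitrary lists, with no restriction on the degrees.

\begin{theorem}\label{Main}
For every $\varepsilon>0$ there is $n_0$ such that every nice graph $G$ with $n\geq n_0$ vertices and minimum degree $\delta$ satisfies
$$s_\ell(G)\leq\left\lceil(1+\varepsilon)\frac n\delta\right\rceil+1.$$
Moreover, there is an absolute constant $\delta_0$ such that this holds with $\varepsilon=\delta^{-1/36}$ whenever $\delta\geq\delta_0$.
\end{theorem}

By~(\ref{Lower}) for $\delta\geq 2$, and by the example of stars for $\delta=1$, this is asymptotically optimal. Theorem~\ref{Main} does not improve Deng's bound for the lists $\{1,\ldots,k\}$, and its proof does not use that bound.

For large degrees we prove more. The lists may have different sizes, and any set of pairs to be distinguished may be prescribed. Let $\kappa(v):=\sum_{e\ni v}(|L_e|-1)$.

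\begin{theorem}\label{General}
For every $\varepsilon>0$ there is $C$ with the following property. Let $G$ and $H$ be graphs on the same set of $n\geq2$ vertices, let $K\geq 1$, and let $2\leq|L_e|\leq K+1$ for all $e\in E(G)$. If every vertex $v$ satisfies
$$\kappa(v)\geq CK\ln^3n\qquad\text{and}\qquad\sum_{u\in N_H(v)}\frac1{\kappa(u)}\leq1-\varepsilon,$$
then $G$ has an $L$-weighting with $\sigma(u)\neq\sigma(v)$ for all $uv\in E(H)$.
\end{theorem}

Taking $H$ complete and applying~(\ref{Lower}) shows that $1-\varepsilon$ cannot be replaced by $1+\varepsilon$. Consequences of both theorems are given in the last section.

\section{Idea of Proof}

A vertex $v$ with sole control over its edges could reach at least $\kappa(v)+1$ sums, by raising the weights one list step at a time. We first construct a random weighting in which all vertices obtain nearly this spread simultaneously: apart from a rare event, $\sigma(v)$ takes no value with probability much above $1/\kappa(v)$. For large $\delta$ we use a smoothed version of the rule of Frieze, Gould, Karo\'nski and Pfender~\cite{Frieze}, which makes $uv$ heavy if $x_u+x_v\geq1$ for independent uniform labels $x_v$. We apply it only between the classes of a vertex partition, so that the sums within a class are conditionally independent.

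The edges inside the classes then remove the remaining conflicts. As in~\cite{PrzAsym}, most vertices are adjusted along edges to a small set, which is treated afterwards. In place of the reserved residue classes used for instance in~\cite{PrzDense}, we partition $\R$ into \emph{palettes} which meet every translate of every relevant set in the expected proportion. In dense graphs some vertices reserve two sums, an idea taken from~\cite{KKP}.

For bounded $\delta$ we cannot spare even one edge per vertex. In that case we introduce a random process which shrinks the lists and exactly preserves the expected load on every real number. It breaks the graph into bounded trees, which are then weighted by means of a hypergraph matching.

We use the inequalities of Chernoff, Hoeffding and Azuma, the LYM inequality and Hall's theorem in their standard forms. In particular, if $X$ is a sum of independent random variables with values in $[0,B]$ and $0<t\leq1$, then $\Prob(X\geq(1+t)\mu)\leq e^{-t^2\mu/(3B)}$ for $\mu\geq\mathbf EX$, and $\Prob(X\leq(1-t)\mu)\leq e^{-t^2\mu/(2B)}$ for $0\leq\mu\leq\mathbf EX$. We also need the following three theorems.

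\begin{theorem}[Haxell~\cite{Haxell}]\label{HaxellTh}
If the vertex set of a graph of maximum degree $\Delta$ is partitioned into nonempty sets of size at least $2\Delta$, then some independent set meets all of these sets.
\end{theorem}

\begin{theorem}[Reed and Sudakov~\cite{RS}]\label{RSTh}
Let $\xi>0$ and let $d$ be sufficiently large in terms of $\xi$. Suppose every vertex of a graph has a list of at least $(1+\xi)d$ colours, each of which appears in the lists of at most $d$ of its neighbours. Then the graph has a proper colouring from these lists.
\end{theorem}

Given nonnegative weights on the edges of a hypergraph, the \emph{load} of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it.

\begin{theorem}[Kahn~\cite{Kahn}]\label{KahnTh}
For all $r$ and $\xi>0$ there is $\beta>0$ such that the following holds. If a weighted hypergraph has edges of size at most $r$, vertex loads at most $1$ and pair loads at most $\beta$, then it has a matching of size at least $1-\xi$ times its total weight.
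\end{theorem}

\section{Proofs of Theorems~\ref{Main} and~\ref{General}}

Throughout, $T\geq1000$ is an integer and $\eta:=1/T$. We write $L_e=\{\ell_e(0)<\ell_e(1)<\dots<\ell_e(k_e)\}$, and $K$ denotes an upper bound on all $k_e$.

\subsection{Random Initial Weighting}\label{Initial}

Let $\varphi:\R\to[0,1]$ equal $0$ on $(-\infty,-\eta]$, equal $1$ on $[\eta,\infty)$ and be linear on $[-\eta,\eta]$. For $x,y\in[0,1]$ let $\psi(x)$ be the measure of $[0,x]\setminus[\eta,1-\eta]$, and set
$$a(x,y):=(1-5\eta)\varphi(x+y-1)+\psi(x)+\psi(y).$$
Denote by $a'$ the right derivative of $a$ in the first variable. For $x\in[0,1)$,
\begin{equation}\label{Kernel}
0\leq a\leq1-\eta,\qquad0\leq a'\leq\frac1\eta,\qquad\int_0^1a'(x,y)\,dy\geq1-5\eta.
\end{equation}
The last inequality holds because $\varphi(x)-\varphi(x-1)=1$ for $x\in[\eta,1-\eta]$, while $\psi'(x)=1$ for the other $x$.

Suppose $V=V_1\cup\dots\cup V_T$ is a partition. Let $F$ be the set of edges joining different classes, and let $\kappa_F(v):=\sum_{e\in F,\,e\ni v}k_e$. Choose independent uniform labels $x_v\in[0,1]$. For each $e=uv\in F$ toss $k_e$ independent coins, each showing heads with probability $a(x_u,x_v)$, and give $e$ the weight $\ell_e(t_e)$, where $t_e$ is the number of heads. Every $e\notin F$ gets the weight $\ell_e(0)$. We call this the \emph{initial weighting}. A vertex $v$ is \emph{typical} if
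$$\tau(v):=\sum_{e=uv\in F}(k_e-t_e)\frac{a'(x_v,x_u)}{1-a(x_v,x_u)}\geq(1-6\eta)\kappa_F(v).$$

\begin{observation}\label{Spread}
A vertex $v$ with $\kappa_F(v)>0$ fails to be typical with probability at most $\exp(-2\eta^6\kappa_F(v)/K)$. Moreover, for any fixed labels of the other ends of its edges in $F$ and any $z\in\R$,
$$\Prob(v\text{ is typical and }\sigma(v)=z)\leq\frac1{(1-6\eta)\kappa_F(v)}.$$
\end{observation}

\begin{pf}
Given $x_v$, the terms of $\tau(v)$ are independent. By~(\ref{Kernel}), the term of $e$ lies in $[0,k_e/\eta^2]$ and has mean at least $(1-5\eta)k_e$. The first claim follows from Hoeffding's inequality.

Now fix the labels of the other ends and let $g(x):=\Prob(\sigma(v)>z\mid x_v=x)$. This is a Lipschitz function of $x$. The event $\sigma(v)>z$ is increasing in the coins. As in the Margulis--Russo formula, the derivative of its probability with respect to the bias $q$ of one coin is the probability that this coin is pivotal. This in turn equals the probability that the coin is pivotal and shows tails, divided by $1-q$. If $\sigma(v)=z$, then every coin at $v$ showing tails is pivotal. Hence, for almost all $x$,
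\begin{align*}
g'(x)&\geq\mathbf E\left(\tau(v)\mathbf 1_{\{\sigma(v)=z\}}\mid x_v=x\right)\\
&\geq(1-6\eta)\kappa_F(v)\,\Prob(v\text{ is typical and }\sigma(v)=z\mid x_v=x).
\end{align*}
Integrate over $[0,1]$ and use $g(1)-g(0)\leq1$. \qed
\end{pf}

Let $Y_v$ be the initial sum of $v$ if $v$ is typical, and let $Y_v$ be the symbol $*$ otherwise. No edge of $F$ lies inside $V_i$. Therefore, \emph{given the labels outside $V_i$, the variables $Y_v$ with $v\in V_i$ are independent}, and Observation~\ref{Spread} bounds $\Prob(Y_v=z)$. For $P\subset\R$ we set $*+P:=\emptyset$.

\begin{observation}\label{Load}
Consider at most $n$ independent random variables $Y_v$, each with finitely many values in $\R\cup\{*\}$, such that $\Prob(Y_v=z)\leq\pi_v$ for all $z\in\R$. Let $P_v\subset\R$ have size at most $n^2$, and let
$$\mu\geq\max\Big\{\sum_v\pi_v|P_v|,\ \eta^{-3}\ln n\Big\}.$$
With probability at least $1-n^{-10}$, no real number lies in more than $(1+\eta)\mu$ of the sets $Y_v+P_v$.
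\end{observation}

\begin{pf}
For fixed $v$ and $z$, the number of $u\neq v$ with $z\in Y_u+P_u$ is independent of $Y_v$ and has mean at most $\mu$. It exceeds $(1+\eta)\mu-1\geq(1+\eta/2)\mu$ with probability at most $e^{-\eta^2\mu/12}\leq n^{-13}$. So the failure probability is at most $n^{-13}\sum_v\sum_z\Prob(z\in Y_v+P_v)\leq n^{-10}$. \qed
\end{pf}

\subsection{Palettes}

Colourings of $\R$ in which all translates of a finite set are multicoloured go back to Erd\H os and Lov\'asz~\cite{EL}. We need to control two translates at once, which we do by a standard random dilation.

\begin{observation}\label{Palettes}
Let $m\geq3$, and let $\mathcal P$ be a nonempty family of subsets of $\R$ with $\sum_{P\in\mathcal P}|P|\leq m$ and $|P|\geq\eta^{-5}\ln m$ for all $P\in\mathcal P$. Let $\rho_1,\ldots,\rho_q\geq\eta^2$ have sum $1$. There is a random partition $\R=R_1\cup\dots\cup R_q$ with the following two properties. The elements of any one $P\in\mathcal P$ fall into the parts independently, with probabilities $\rho_1,\ldots,\rho_q$. With probability at least $0.9$, for all $P\in\mathcal P$, all $j$ and all $y,y'\in\R$,
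\begin{align}
|\{x\in P:y+x\in R_j\}|&\geq(1-\eta)\rho_j|P|,\label{Single}\\
|\{x\in P:y+x\in R_j,\ y'+x\in R_j\}|&\geq\rho_j^2|P|/6.\label{Double}
\end{align}
\end{observation}

\begin{pf}
Let $M:=m^2$. There is $\alpha\in\R$ such that $\alpha(x-x')$ is at distance at least $1/M$ from $\mathbb Z$ whenever $x\neq x'$ lie in a common member of $\mathcal P$. Indeed, there are fewer than $M/2$ such pairs, and each excludes a periodic set of density $2/M$. Divide $\R/\mathbb Z$ into $M$ equal half-open arcs and colour these independently, using colour $j$ with probability $\rho_j$. Put $z$ in $R_j$ if the arc $A(z)$ containing $\alpha z$ has colour $j$.

For each $y$, the map $x\mapsto A(y+x)$ is injective on $P$. This gives the first property, and shows that~(\ref{Single}) fails with probability at most $e^{-\eta^4|P|/2}$. Given $y$ and $y'$, each set $\{A(y+x),A(y'+x)\}$ meets at most two others, so at least $|P|/3$ of these sets are pairwise disjoint. Hence~(\ref{Double}) fails with probability at most $e^{-\eta^4|P|/24}\leq m^{-40}$.

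As $y$ varies, only at most $M|P|$ different maps $x\mapsto A(y+x)$ arise on $P$. Since $q\leq\eta^{-2}\leq m$, there are at most $2m^7$ conditions in total, and the union bound applies. \qed
\end{pf}

An unused palette allows us to repair a small set of vertices.

\begin{observation}\label{Repair}
Let $G$ be nice, $S\subseteq V$ and $R\subseteq\R$. Suppose that for all $e\in E$ and $y,y'\in\R$, more than $6|S|$ elements $x\in L_e$ satisfy $y+x,y'+x\in R$. If some $L$-weighting gives the vertices of $V\setminus S$ distinct sums outside $R$, then $G$ has an irregular $L$-weighting.
\end{observation}

\begin{pf}
Extend $S$ to a set $S'$ with $|S'|\leq3|S|$ such that $G[S']$ is nice. We change weights only inside $S'$, so as to give its vertices distinct sums in $R$. Treat the components of $G[S']$ in turn. Order the vertices of a component as $v_1,\ldots,v_m$, where $m\geq3$, so that each $v_i$ with $i<m$ has an edge $e_i$ to a later vertex.

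For $i=1,\ldots,m-2$, choose the weight of $e_i$ so that $\sigma(v_i)$ lies in $R$ and differs from the sums already settled in $S'$. For $i=m-2$ require also that $\sigma(v_{m-1})\neq\sigma(v_m)$. This excludes at most one more weight, as $e_{m-2}$ contains exactly one of these two vertices. Finally choose the weight of $e_{m-1}=v_{m-1}v_m$ so that both its ends get new sums in $R$. Each step excludes at most $2|S'|$ weights, so all steps are possible. \qed
\end{pf}

In the next two subsections we apply Observation~\ref{Palettes} with $m=n^4$ and with $3T$ parts. These are the \emph{palettes} $R_i^0,R_i^1,R_i^2$ for $1\leq i\leq T$, with respective probabilities $(1-2\eta)\eta$, $\eta^2$, $\eta^2$. We fix an outcome satisfying~(\ref{Single}) and~(\ref{Double}).

\subsection{Large Degrees}\label{Large}

We first find the vertices whose sums will be settled last.

\begin{observation}\label{Private}
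Let $p$ be a positive integer. Every graph of minimum degree at least $5p^3$ has a vertex set $U$ and pairwise disjoint sets $B_u\subseteq N(u)$, $u\in U$, such that $|B_u|=p$ for all $u\in U$ and every vertex outside $U$ has at least $p$ neighbours in $U$.
\end{observation}

\begin{pf}
Take a largest set $U_1$ for which there are sets $M_u\subseteq N(u)$, $u\in U_1$, of size $2p^2$, with no vertex in more than $p$ of them. Let $U_2$ consist of the vertices outside $U_1$ with fewer than $p$ neighbours in $U_1$, and put $U:=U_1\cup U_2$. A vertex of $U_2$ lies in fewer than $p$ sets $M_u$. By maximality, therefore, every vertex outside $U_1$ has fewer than $2p^2$ neighbours in $U_2$.

Let each $u\in U_1$ send $1/(2p)$ to every vertex of $M_u$. Let each $u\in U_2$ send $1/(4p^2)$ to each of its at least $4p^3$ neighbours outside $U_1$. Every vertex of $U$ sends at least $p$ in total, and every vertex receives at most $1$. So any $j$ vertices of $U$ have at least $pj$ neighbours altogether, and Hall's theorem gives the sets $B_u$. \qed
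\end{pf}

We now prove Theorem~\ref{General} together with the second assertion of Theorem~\ref{Main} for $\delta\geq\sqrt n$.

For Theorem~\ref{General}, fix $\eta\leq\varepsilon/20$ and let $\mathcal N$ be the family of neighbourhoods in $H$. Take $C\geq\eta^{-34}$ large. As $\kappa(v)<Kn$, this forces $n$ to be large in terms of $\eta$.

For Theorem~\ref{Main}, let $H$ be complete, let $\mathcal N:=\{V\}$, and set
\begin{equation}\label{Parameters}
T:=\lfloor\delta^{1/35}\rfloor,\qquad k:=\left\lceil(1+\delta^{-1/36})\frac n\delta\right\rceil,
\end{equation}
with $k_e=K=k$ for all $e$. We assume that $\delta_0$, and hence $n$, is sufficiently large.

In both cases, for all $v\in V$ and $N\in\mathcal N$,
\begin{equation}\label{Hypothesis}
\kappa(v)\geq\eta^{-34}K\ln^3n,\qquad\sum_{u\in N}\frac1{\kappa(u)}\leq1-20\eta.
\end{equation}
Set $p:=\lceil\eta^{-9}\ln n\rceil$ and $\pi_v:=1/((1-8\eta)\kappa(v))$. Then $\sum_{u\in N}\pi_u\leq1-12\eta$ for $N\in\mathcal N$, and $\eta^6d_G(v)\geq10p^3$ for all $v$.

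Assign each vertex to a uniformly random class $V_i$, and independently put it in a set $X$ with probability $\eta^5$. Write $X_i:=X\cap V_i$. By~(\ref{Hypothesis}) and the Chernoff bound, each of the following inequalities fails with probability at most $n^{-10}$. We may thus fix an outcome in which, for all $i$, all $v\in V_i$ and all $N\in\mathcal N$:
\begin{itemize}
\item[$(1^\circ)$] $\kappa_F(v)\geq(1-2\eta)\kappa(v)$;
\item[$(2^\circ)$] $|N_G(v)\cap X_i|\geq5p^3$;
\item[$(3^\circ)$] $\sum_{u\in N\cap V_i}\pi_u\leq(1-11\eta)\eta$ and $\sum_{u\in N\cap X_i}\pi_u\leq2\eta^6$.
\end{itemize}

Apply Observation~\ref{Private} to $G[X_i]$, obtaining a set $U_i$ and sets $B_u$. Divide $V_i$ into the layers
$$V_i^0:=V_i\setminus X_i,\qquad V_i^1:=X_i\setminus U_i,\qquad V_i^2:=U_i.$$
Every $v\in V_i$ now selects $p-1$ incident edges, which it \emph{owns}. They lead to $X_i$ if $v\in V_i^0$, to $U_i$ if $v\in V_i^1$, and to $B_v$ if $v\in V_i^2$. If $v\in B_u$ for some $u$, which is then unique, $v$ does not select $uv$. Thus no edge has two owners.

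An owned edge $e$ will either keep the weight $\ell_e(0)$ or be \emph{raised} to $\ell_e(1)$. Order the edges owned by $v$, and let $P_v$ be the set of the $p$ amounts by which $\sigma(v)$ grows when an initial segment of them, possibly empty, is raised. At most one edge at $v\in X_i$ is owned by a vertex of $U_i\setminus\{v\}$. Let $b_v:=\ell_e(1)-\ell_e(0)$ if there is such an edge $e$, and let $b_v:=0$ otherwise.

Fix palettes for the family of all $P_v$, and only then take the random initial weighting. By Observation~\ref{Spread}, all vertices are typical with probability at least $0.9$.

Fix $i$ and condition on the labels outside $V_i$. The $Y_v$ with $v\in V_i$ are now independent, and $\Prob(Y_v=z)\leq\pi_v$ by $(1^\circ)$. We treat the three layers in order. All choices are made by fixed rules, so that they depend only on the $Y_v$ in the current and earlier layers. We abort if we meet some $Y_v=*$, or if the conclusion of Observation~\ref{Load} fails in one of the applications below.

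\emph{Layer $0$.} Give $v\in V_i^0$ the list of colours $(Y_v+P_v)\cap R_i^0$. By~(\ref{Single}) it has at least $(1-3\eta)\eta p$ elements. By $(3^\circ)$ and Observation~\ref{Load}, each colour appears in the lists of at most $(1-10\eta)\eta p$ vertices of any $N\in\mathcal N$. Hence $H[V_i^0]$ has a proper colouring from these lists. This follows from Hall's theorem in the setting of Theorem~\ref{Main}, and from Theorem~\ref{RSTh} in the setting of Theorem~\ref{General}. Each $v\in V_i^0$ raises the initial segment of its edges which makes $\sigma(v)$ equal to its colour. This sum will not change again.

\emph{Layer $j\in\{1,2\}$.} For $v\in V_i^j$, let $c_v$ be the increase of $\sigma(v)$ caused by the earlier layers. We condition on these layers, so that $c_v$ is a constant. An \emph{option} of $v$ is a set
$$\{Y_v+c_v+x,\ Y_v+c_v+x+b_v\}\subseteq R_i^j\qquad\text{with }x\in P_v.$$
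By~(\ref{Double}), $v$ has at least $\eta^4p/6$ options. Say that two options \emph{conflict} if they intersect and belong to vertices adjacent in $H$.

For each $N\in\mathcal N$, apply Observation~\ref{Load} with $\mu=4\eta^6p$ to the sets $c_u+P_u+\{0,b_u\}$, $u\in N\cap V_i^j$. It shows that any real number occurs in options of at most $5\eta^6p$ vertices of $N$. It occurs in at most two options of each of them. So every option conflicts with at most $20\eta^6p$ others, and Theorem~\ref{HaxellTh} selects one option for each vertex with no conflicts. Each $v$ raises the corresponding initial segment of its edges. The only other change that $\sigma(v)$ can undergo is an increase by $b_v$, so its final value lies in the selected option.

Observation~\ref{Load} is applied at most $3Tn\leq 3n^2$ times in total. Hence with positive probability we abort in no class. Then vertices adjacent in $H$ have different sums if they lie in the same layer, while different layers use disjoint palettes. This proves Theorem~\ref{General} and the second assertion of Theorem~\ref{Main} for $\delta\geq\sqrt n$.

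\subsection{Intermediate Degrees}

Let $\delta_0\leq\delta<\sqrt n$. Keep the parameters~(\ref{Parameters}), and put $p:=k+1\geq\sqrt n$ and $\pi:=1/((1-8\eta)k\delta)$. Then $\eta^{10}p\geq\ln n$ and $\pi n\leq1-12\eta$.

Choose the classes $V_i$ at random as before, and put each vertex in $X$ with probability $\eta^7$. Let $Z$ consist of the vertices $v$ which have, within their own class, either no neighbour in $X$ or more than $2\eta d_G(v)$ neighbours. Then $\Prob(v\in Z)\leq e^{-\eta^8\delta}+e^{-\eta\delta/3}\leq\delta^{-3}$. By the inequalities of Chernoff and Markov, we may fix an outcome with
$$|V_i|\leq(1+\eta)\eta n\ \text{ for all }i,\qquad|Z|\leq n/\delta^2,\qquad|X\cup Z|\leq2\eta^7n.$$

The set $X\cup Z$ dominates the graph $G-F$ and contains its isolated vertices. The other vertices of $G-F$ can thus be partitioned into at most $2\eta^7n$ stars of $G-F$. We may assume that each star has an edge (cf.~\cite{BC}). Indeed, let $\{v\}$ be a trivial star and let $u$ be a neighbour of $v$ in $G-F$. If $u$ is a centre, or its star has at most two vertices, attach $v$ to $u$. Otherwise move $u$ to the star of $v$. This reduces the number of trivial stars without increasing the number of stars. In every star call one leaf the \emph{partner} of the centre, and call the other leaves \emph{ordinary}.

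Fix palettes for the sets $P_e:=L_e-\ell_e(0)$, $e\in E$. Take the random initial weighting, and redefine $Y_v:=*$ for $v\in Z$. A vertex outside $Z$ fails to be typical with probability at most $e^{-\eta^6\delta}\leq\delta^{-3}$. So with probability at least $0.9$, at most $2n/\delta^2$ vertices have $Y_v=*$. Fix $i$ and condition on the labels outside $V_i$. Again the $Y_v$ with $v\in V_i$ are independent, and $\Prob(Y_v=z)\leq\pi$.

First give each ordinary leaf $v\in V_i$ with $Y_v\neq*$ the list $(Y_v+P_e)\cap R_i^0$, where $e$ is its star edge. These lists have at least $(1-3\eta)\eta p$ elements. By Observation~\ref{Load} with $\mu=(1-11\eta)\eta p$, no number lies in more than $(1-10\eta)\eta p$ of them. By Hall's theorem, we can weight the star edges of these leaves so that they get distinct sums in $R_i^0$. We do so by a fixed rule. The resulting increase $c_u$ at a centre $u$ then depends only on the $Y_v$ of the ordinary leaves, on which we now condition.

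Next consider each centre $u\in V_i$ and its partner $w$ such that $Y_u,Y_w\neq*$. An option of this pair is a set
$$\{Y_u+c_u+x,\ Y_w+x\}\subseteq R_i^1\qquad\text{with }x\in P_{uw}.$$
By~(\ref{Double}) there are at least $\eta^4p/6$ options. There are at most $4\eta^7n$ centres and partners, so Observation~\ref{Load} with $\mu=4\eta^7p$ shows that every number lies in at most $5\eta^7p$ options. By Theorem~\ref{HaxellTh}, the pairs can choose disjoint options, and we weight the edges $uw$ accordingly. The probability that $Y_u+c_u=Y_w\in\R$ for some pair in some class is at most $2\eta^7n\pi<0.1$.

With positive probability all of the above succeeds in every class. Let $S$ consist of the vertices with $Y_v=*$, together with both members of each centre--partner pair containing such a vertex. The vertices outside $S$ have distinct sums, none of which lies in $R_1^2$. Moreover $6|S|\leq24k/\delta<\eta^4p/6$. By~(\ref{Double}), Observation~\ref{Repair} applies with $R=R_1^2$. This completes the proof of the second assertion of Theorem~\ref{Main}.

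\subsection{Bounded Degrees}

It remains to prove the first assertion of Theorem~\ref{Main} for fixed $\varepsilon\in(0,1)$ and fixed $\delta\geq1$, since only finitely many $\delta$ are not covered by the second assertion. Let $k_e=k:=\lceil(1+\varepsilon)n/\delta\rceil$ for all $e$. Fix $\eta\leq\varepsilon/20$ and set
$$k':=\lceil(1-\eta)k\rceil,\qquad\gamma:=\frac{\eta^2}{120\delta},\qquad\Delta:=\left\lceil\frac{2(\delta+1)}\gamma\right\rceil,\qquad W:=\Delta(\Delta+1).$$
Note that $n/(k'\delta)\leq1-4\eta$. In this subsection $n\to\infty$, and implied constants may depend on $\varepsilon$, $\delta$ and $\eta$.

Let $G'$ consist of a spanning tree of each component of $G$ together with $\delta$ edges at each vertex. Then $G'$ is nice, has minimum degree at least $\delta$, and has at most $(\delta+1)n$ edges. Give every other edge $e$ the weight $\ell_e(0)$ permanently, and let $c_w$ be the contribution of these edges to $\sigma(w)$.

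Call a vertex \emph{low} if its degree in $G'$ is at most $\Delta$. At most $\gamma n$ vertices are not low. Split each of them into vertices of degree one, and call the resulting graph $G^*$. It is simple, has the same edges as $G'$, and has maximum degree at most $\Delta$. Let $\mathcal Y$ be the set of all sums which low vertices can still attain, so that $k\leq|\mathcal Y|\leq n(k+1)^\Delta$. For each edge of $G^*$ choose independently a uniform \emph{shift} $s_e\in\{0,\ldots,k-k'\}$.

\medskip
\emph{The shrinking process.} The following process is independent of the shifts. At any time, each edge $e$ of $G^*$ carries an interval $I_e=[\alpha_e,\beta_e]\subseteq[0,1]$ and has one of three types. It is \emph{open}, with $I_e=[0,1]$, or \emph{fixed}, with $I_e=\{0\}$ or $I_e=\{1\}$, or it is a \emph{tree edge}. The tree edges form a spanning forest, whose components we call \emph{clusters}. Each cluster has a root, and both ends of every open edge are roots. Let $r(v)$ be the number of open edges at $v$.

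Initially all edges are open, and the vertices created by splitting are \emph{marked}. While an open edge remains, perform the first applicable operation below.
\begin{itemize}
\item[(A)] If a cluster has at least $W$ vertices and its root has open edges, fix all these edges at $0$ and mark their ends.
\item[(B)] If a root $v$ has exactly one open edge $vu$, make it a tree edge, keeping its interval. The merged cluster has root $u$.
\item[(C)] Otherwise, choose a pair $(v,e)$, where $e$ is an open edge at $v$, with probability proportional to $1/(r(v)-1)$. Choose also a uniform bit $b\in\{0,1\}$. Fix at $b$ all open edges at $v$ except $e$. For every root $u$ which thereby loses $j\geq 1$ of its $r$ open edges, shrink the interval of each tree edge in its cluster by the factor $(r-j)/r$. The left endpoint is kept if $b=0$, and the right endpoint is kept if $b=1$.
\end{itemize}

The process ends after at most $(\delta+1)n$ steps, and clusters always have fewer than $2W$ vertices. Operation (A) is applied to disjoint clusters, hence at most $2(\delta+1)n/W$ times. It therefore marks at most $\gamma n$ vertices in total.

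For an unmarked vertex $w$, put $\lambda_w:=\sum_{e\ni w}(\beta_e-\alpha_e)$ and
$$\sigma_w^-:=c_w+\sum_{e\ni w}\ell_e(s_e+\lfloor k'\alpha_e\rfloor),\qquad\sigma_w^+:=c_w+\sum_{e\ni w}\ell_e(s_e+\lfloor k'\beta_e\rfloor).$$
Initially $\lambda_w\geq\delta$. While $w$ is unmarked, $\lambda_w$ changes only in operation (C), and then by a factor of at least $1/\Delta$. Each such change fixes an edge incident with the final cluster of $w$. Hence $\lambda_w\geq\Delta^{-2W\Delta}$ throughout. For $z\in\R$ define
$$\Phi(z):=\sum_{w\text{ unmarked}}\frac{\mathbf 1_{\{\sigma_w^-\leq z<\sigma_w^+\}}}{\lambda_w}.$$

\begin{observation}\label{Martingale}
With probability $1-o(1)$, at the end of the process $\Phi(z)\leq(1+\eta)n/\delta$ for all $z\in\mathcal Y$.
\end{observation}

\begin{pf}
Condition on the shifts. Initially $\Phi(z)\leq n/\delta$. Operation (A) only deletes terms of $\Phi(z)$, and (B) changes none. We claim that (C) preserves the expectation of every term.

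Let $w$ be unmarked, and let the root $u$ of its cluster have $r\geq2$ open edges. For an open edge $f=uv$ and $t\in\{0,1\}$, consider two events:
\begin{itemize}
\item $E_{f,t}$: the chosen pair is $(v,e)$ with $e\neq f$, and $b=t$;
\item $E'_{f,t}$: the chosen pair is $(u,f)$, and $b=1-t$.
\end{itemize}
As $G^*$ is simple, all these events are pairwise disjoint. Outside their union the term of $w$ does not change. There are $r(v)-1$ pairs $(v,e)$ with $e\neq f$. So, conditionally on $E_{f,t}\cup E'_{f,t}$, the two events have probabilities $(r-1)/r$ and $1/r$. These are exactly the factors by which they multiply $\lambda_w$.

It remains to check that the two resulting intervals $[\sigma_w^-,\sigma_w^+)$ partition the old one. Let $t=0$, the other case being symmetric. Then $E_{f,0}$ preserves all left endpoints $\alpha_e$ at $w$, and $E'_{f,0}$ preserves all right endpoints $\beta_e$. Moreover, the right endpoints under $E_{f,0}$ equal the left endpoints under $E'_{f,0}$. They are $0$ on $f$, $1$ on the other open edges at $u$, and $\alpha_e+\frac{r-1}r(\beta_e-\alpha_e)$ on the tree edges of the cluster. This proves the claim.

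One application of (C) changes $O(1)$ terms, each by $O(1)$. By Azuma's inequality, the bound fails for a given $z$ with probability $e^{-\Omega(n)}$. Finally, $|\mathcal Y|=n^{O(1)}$. \qed
\end{pf}

\emph{A fractional matching.} From now on, intervals and clusters are the final ones. Put $m_e:=\lfloor k'\beta_e\rfloor-\lfloor k'\alpha_e\rfloor$. We shall give $e$ the weight
$$\ell_e(s_e+\lfloor k'\alpha_e\rfloor+t_e)\qquad\text{for some }t_e\in\{0,\ldots,m_e\}.$$
Fixed edges have $m_e=0$, so the sum at an unmarked vertex depends only on the $t_e$ in its own cluster. To draw an \emph{outcome} of a cluster, choose $\theta\in[0,1]$ uniformly. Then, for each of its tree edges, let $t_e$ be the number of heads among $m_e$ independent coins of bias $\theta$.

An unmarked vertex $w$ sees $m\geq k'\lambda_w-\Delta$ coins. Any given set of $j$ of them is the set of heads with probability $1/((m+1)\binom mj)$. The sets giving $\sigma(w)=z$ form an antichain. By the LYM inequality, for any fixed shifts and large $n$,
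\begin{equation}\label{LYM}
\Prob(\sigma(w)=z)\leq\frac1{m+1}\leq\frac{1+\eta}{k'\lambda_w}=O(1/n),
\end{equation}
and this probability is zero unless $\sigma_w^-\leq z\leq\sigma_w^+$.

Let $\mathcal Q$ be the set of clusters containing an unmarked vertex, so that $|\mathcal Q|=\Theta(n)$. Define a hypergraph on $\mathcal Q\cup\mathcal Y$ as follows. Each outcome of $Q\in\mathcal Q$ gives an edge consisting of $Q$ and the sums of its unmarked vertices. The weight of this edge is the probability of the outcome, and the weights of coinciding edges are added. Discard an outcome if
\begin{itemize}
\item[$(4^\circ)$] some unmarked $w\in Q$ has $\sigma(w)=\sigma_w^+$, or two unmarked vertices of $Q$ have equal sums; or
\item[$(5^\circ)$] its edge contains a pair of elements of $\mathcal Y$ whose load, before any discarding, exceeds $n^{-1/2}$.
\end{itemize}

We estimate the discarded weight by averaging over the shifts. Let $u\neq v$ be low vertices. As $G'$ is nice, some edge contains exactly one of them, say $u$. Consider the shift of this edge and the shift of any edge at $v$, with everything else fixed. The value $\sigma(u)-\sigma(v)$ is injective in the first shift, and $(\sigma(u),\sigma(v))$ determines both shifts. So for all $z,z'$,
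\begin{equation}\label{Shifts}
\Prob(\sigma(u)=\sigma(v))=O(n^{-1}),\qquad\Prob(\sigma(u)=z,\ \sigma(v)=z')=O(n^{-2}).
\end{equation}
By~(\ref{LYM}) and~(\ref{Shifts}), a random outcome of $Q$ satisfies $(4^\circ)$ with probability $O(1/n)$.

Now consider the load of the pair of sums which a random outcome of $Q$ gives to two specified unmarked vertices. The $O(1)$ clusters equal or adjacent to $Q$ contribute $O(1/n)$ to it, by~(\ref{LYM}). The shifts at any other cluster are independent of the two sums, so by~(\ref{Shifts}) that cluster contributes $O(n^{-2})$ in expectation. The expected load is thus $O(1/n)$. By Markov's inequality, $(5^\circ)$ has probability $O(n^{-1/2})$.

The expected discarded weight is therefore $O(\sqrt n)$. Fix the shifts and a run of the process such that this weight is $o(n)$ and the conclusion of Observation~\ref{Martingale} holds. Denote the remaining weights by $f$. Their total is $(1-o(1))|\mathcal Q|$. Every cluster has load at most $1$, and every pair has load $O(n^{-1/2})$. By~(\ref{LYM}) and $(4^\circ)$, every $z\in\mathcal Y$ has load at most
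$$\frac{(1+\eta)\Phi(z)}{k'}\leq\frac{(1+\eta)^2n}{k'\delta}\leq1-\eta.$$

\emph{Reserving a palette.} Apply Observation~\ref{Palettes} to the family consisting of $\mathcal Y$ and the lists of the edges of $G'$, with $\rho_1=\eta$ and $\rho_2=1-\eta$. Write $R:=R_1$. The elements of $\mathcal Y$ lie in $R$ independently with probability $\eta$. For an edge $A$ of the hypergraph, set
$$f'(A):=\begin{cases}f(A)(1-\eta)^{-(|A|-1)}&\text{if }A\cap R=\emptyset,\\0&\text{otherwise.}\end{cases}$$
Then $\mathbf Ef'(A)=f(A)$, and the pair loads under $f'$ are still $O(n^{-1/2})$.

Let $z$ be a vertex of $A$, and condition on $A\cap R=\emptyset$. The edges through $z$ which meet $A\setminus\{z\}$ contribute $O(n^{-1/2})$ to the $f'$-load of $z$. Any other edge $B\ni z$ contributes in expectation $f(B)$ if $z\in\mathcal Q$, and $f(B)/(1-\eta)$ if $z\in\mathcal Y$. So the $f'$-load of $z$ has mean at most $1+O(n^{-1/2})$. Its variance is $O(n^{-1/2})$, because edges meeting only in $z$ contribute independently. By Chebyshev's inequality, it exceeds $1+n^{-1/5}$ with probability $o(1)$.

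Delete all edges containing a vertex of $f'$-load above $1+n^{-1/5}$, and divide the remaining weights by $1+n^{-1/5}$. All vertex loads are now at most $1$. The total weight is at most $|\mathcal Q|$ and has expectation $(1-o(1))|\mathcal Q|$, so it is $(1-o(1))|\mathcal Q|$ with probability $1-o(1)$. Fix $R$ for which this and~(\ref{Double}) both hold.

By Theorem~\ref{KahnTh}, there is a matching of edges avoiding $R$ which covers all but $o(n)$ clusters of $\mathcal Q$. Use the corresponding outcomes in the covered clusters, and arbitrary outcomes elsewhere. Let $S\subseteq V$ consist of the vertices which are not low, are marked, or lie in an uncovered cluster. The vertices outside $S$ have distinct sums outside $R$, and
$$6|S|\leq18\gamma n<\eta^2k/6.$$
By~(\ref{Double}), Observation~\ref{Repair} applies to $G'$; the constants $c_w$ do not affect its proof. We obtain an irregular $L$-weighting of $G$, which completes the proof of Theorem~\ref{Main}. \qed

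\section{Concluding Remarks}

If $\delta\geq n^{0.98}$, then $\delta^{-1/36}n/\delta=o(1)$. Theorem~\ref{Main} and~(\ref{Lower}) thus give the list version of Conjecture~\ref{FL} in this range, with a small constant.

\begin{corollary}\label{Dense}
For sufficiently large $n$, every graph $G$ of order $n$ and minimum degree $\delta\geq n^{0.98}$ satisfies
$$s_\ell(G)\leq\left\lceil\frac{n-1}\delta\right\rceil+2<\frac n\delta+3.$$
If in addition $G$ is regular, then $s(G)\leq s_\ell(G)\leq s(G)+1$.
\end{corollary}

The asymptotically optimal degree thresholds of~\cite{PrzDense} also carry over to lists.

\begin{corollary}
Fix an integer $K\geq3$ and $\varepsilon>0$. Every graph of sufficiently large order $n$ and minimum degree at least $(\frac1{K-1}+\varepsilon)n$ satisfies $s_\ell(G)\leq K$.
\end{corollary}

In Theorem~\ref{General} we may take $H$ to be a power of $G$ or a disjoint union of cliques. The first choice concerns the distant irregularity strength, see~\cite{PrzDistant}. The second, with the lists $\{0,1\}$, concerns the irregular subgraphs of Alon and Wei~\cite{AW}.

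\begin{corollary}
For every $\varepsilon>0$ there is $C$ such that the following hold for every graph $G$ of order $n\geq 2$ and minimum degree $\delta\geq C\ln^3n$.
\begin{itemize}
\item[(i)] If $G$ is regular and $r\geq2$, then any lists of size $\lceil(1+\varepsilon)\delta^{r-1}\rceil+1$ admit a weighting in which any two vertices at distance at most $r$ have distinct sums.
\item[(ii)] For any partition of $V$ into sets of size at most $(1-\varepsilon)\delta$, any lists of size $2$ admit a weighting in which the sums within each part are distinct.
\end{itemize}
\end{corollary}

We have not obtained an additive constant for all degrees. For bounded $\delta$ our error term is only $o(n)$, as it passes through Theorem~\ref{KahnTh}. In view of Deng's theorem, Theorem~\ref{Main} and Corollary~\ref{Dense}, we propose the following.

\begin{conjecture}
There is an absolute constant $C$ such that $s_\ell(G)\leq\frac n\delta+C$ for every nice graph $G$ of order $n$ and minimum degree $\delta$.
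\end{conjecture}

\end{document}
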